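\documentclass[preprint,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\GeV}{\mathrm{GeV}}
\newcommand{\TeV}{\mathrm{TeV}}
\newcommand{\stau}{\widetilde{\tau}_{\mathrm R}}
\newcommand{\axino}{\widetilde{a}}
\newcommand{\sbar}{\bar\sigma}
\newcommand{\D}{\mathcal{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\old}{\mathrm{old}}

\begin{document}

\title{Collider Signatures of Axino Dark Matter\\ with the Complete Stau--Tau--Axino Vertex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In hadronic axion models, a long-lived stau decays into axino dark matter through a two-loop vertex. We show that the published result for this vertex lacks a $D$-term contribution required by supersymmetry, which raises the coefficient of its large logarithm from 3 to 4. We calculate the complete two-loop vertex for a light axino and sum the leading logarithms to all orders. For heavy-quark masses of $10^7$--$10^{13}\,\GeV$, the stau decay rate increases by a factor of 3--10, and the Peccei--Quinn scale inferred from it by a factor of 1.7--3.1. The hard-photon signal proposed to distinguish axinos from gravitinos drops from 44 to about 3.5 events per $10^4$ decays for a heavy-quark mass of $10^{11}\,\GeV$. The two photon spectra then coincide if the bino is twice as heavy as the stau. We derive a lower bound on the number of decays that any analysis of these spectra requires.
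\end{abstract}

\maketitle

\section{INTRODUCTION}

If $R$-parity is conserved, the dark matter may consist of axinos or gravitinos. Either can be the lightest supersymmetric particle (LSP), and both couple so weakly that the next-to-lightest one (NLSP) is long-lived. A stau NLSP could be stopped at a collider, so that its decays could be studied.

Two uses of these decays were proposed in Refs.~\cite{Brandenburg,Steffen}. The stau lifetime gives an estimate of the Peccei--Quinn scale $f_a$, and hard photons emitted opposite to the tau identify the axino. Both rely on the loop-induced stau--tau--axino vertex. It was first estimated with a cutoff~\cite{CRS,CRRS}, with an undetermined factor $\xi$ of order one~\cite{Brandenburg}. Freitas, Steffen, Tajuddin, and Wyler then carried out a two-loop calculation in the hadronic (KSVZ) model and found $\xi=1$~\cite{Freitas09,Freitas11}. To our knowledge, theirs is the most complete treatment so far.

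Here we go beyond it in two respects. First, the axino couples to the auxiliary field of the gauge multiplet as well as to the gauge field. Strumia included this interaction in thermal axino production~\cite{Strumia}, where its effect is small~\cite{Choi}. We find that it contributes to the stau decay at leading logarithmic order and that this contribution is absent from the result of Ref.~\cite{Freitas11}. Second, we sum the logarithms of the heavy-quark mass, which nearly doubles the amplitude for a mass of $10^{11}\,\GeV$.

We first describe the couplings of axinos and gravitinos in a common form. We then calculate the vertex and work out the consequences for both signatures.

\section{AXINO AND GRAVITINO COUPLINGS}

As in Refs.~\cite{Brandenburg,Steffen,Freitas11}, the NLSP is a pure right-handed stau of mass $m$, and the bino is a mass eigenstate of mass $M>m$. We neglect the LSP mass and the tau Yukawa coupling, and we take the soft terms to be real. We also neglect $m_Z^2/m^2$, since long-lived staus are now excluded up to several hundred GeV~\cite{CMS}. With the hypercharge coupling $g$, we define
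\be
w=\frac{m^2}{M^2}\,,\qquad a=\frac{g^2}{16\pi^2}=\frac{\alpha_Y}{4\pi}\,.
\ee

We use two-component spinors, the metric $(+,-,-,-)$, and $\sigma^\mu\sbar^\nu=g^{\mu\nu}-2i\sigma^{\mu\nu}$. The stau belongs to a chiral multiplet $\Phi=(\phi,\psi)$ of unit hypercharge, with covariant derivative $\partial_\mu+igB_\mu$. The hypercharge multiplet is $(B_\mu,\lambda,D)$. Besides the kinetic terms, the Lagrangian contains
\be
\tfrac12D^2+gD|\phi|^2-m^2|\phi|^2-\big(\sqrt2\,g\,\phi^*\lambda\psi+\tfrac12M\lambda\lambda+\mathrm{h.c.}\big)\,.
\ee
The supersymmetry variations that we need are
\be\label{susy}
\delta_\eta\phi=\eta\psi\,,\qquad
\delta_\eta\lambda=\tfrac1{\sqrt2}\,(D-\sigma^{\mu\nu}B_{\mu\nu})\,\eta\,.
\ee
For both candidates, the LSP field $\chi$ interacts through
\be\label{Lint}
\mathcal L_\chi=-y\,\phi^*\chi\psi-\frac{d}{\sqrt2}\,\chi\,(D+\sigma^{\mu\nu}B_{\mu\nu})\,\lambda+\mathrm{h.c.}\,,
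\qquad \kappa\equiv\frac{y}{d\,M}\,.
\ee

A light gravitino acts as the goldstino, which couples to the variation of the soft terms~\cite{LeeWu}. With $F=\sqrt3\,m_{\widetilde G}\mathrm{M}_{\rm Pl}$, this gives
\be\label{gold}
y=m^2/F\,,\qquad d=M/F\,,\qquad \kappa=w\,.
\ee

The axino belongs to a canonically normalized superfield $A\supset-\sqrt2\,\vartheta\chi+\vartheta^2F_A$. In the KSVZ model~\cite{KSVZ}, it enters only through the mass of the heavy quark multiplets,
\be\label{W}
W=M_Q\exp\!\big(\sqrt2A/f_a+B_Q\vartheta^2\big)\,Q_1Q_2\,.
\ee
Here $B_Q$ is a soft parameter, and $f_a$ is normalized as in Ref.~\cite{Freitas11}. For a weak-singlet color triplet of charge $e_Q\neq0$, the sum of the squared hypercharges is $C\equiv C_{\rm aYY}=6e_Q^2$. We assume that $Q_1$ and $Q_2$ have equal soft masses and that $\mathrm{Tr}\,(Ym^2)=0$ for the light scalars. These are the usual conditions for the absence of a logarithmically enhanced hypercharge $D$ term~\cite{DG}. Both hold for universal scalar masses and are preserved by one-loop running.

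The heavy loop can be obtained from a familiar one. A constant $F_A$ splits the squared masses of the heavy squarks by $\pm\sqrt2M_QF_A/f_a$. To first order in $F_A$, the quark--squark loop then gives the gaugino mass term of gauge mediation~\cite{GR}. At bino momentum $\ell$, it reads $-\frac12F_A\,d\,G(\ell^2)\,\lambda\lambda$, where
\be\label{dG}
d=\frac{\sqrt2\,aC}{f_a}\,,\qquad
G(\ell^2)=\int_0^1\!dx\,\frac{M_Q^2}{M_Q^2-x(1-x)\ell^2}\,.
\ee
No other bilinear in the gauge multiplet has the required $R$ charge. If $F_A$ multiplies an operator $O$, supersymmetry requires the term $\delta_\chi O$ for constant $\chi$. By Eq.~(\ref{susy}), this is the $d$ term of Eq.~(\ref{Lint}) multiplied by $G(\ell^2)$. Thus the vertex $\chi D\lambda$ accompanies the dipole vertex with a fixed coefficient and the same form factor. Corrections from the axino momentum are suppressed by powers of $m/M_Q$.

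\section{THE STAU--TAU--AXINO VERTEX}

\subsection{The Complete Two-Loop Result}

At two loops, the heavy loop connects to the light fields through a bino and either $B_\mu$ or $D$. There are three irreducible diagrams:
\begin{enumerate}
\item $B_\mu$ attaches to the tau line;
\item $B_\mu$ attaches to the stau line;
\item $D$ attaches to the stau line.
\end{enumerate}
When $D$ is eliminated, the third diagram contains the quartic coupling of two staus to two heavy squarks. We first set $B_Q=0$.

Let $P=p+k$, $p$, and $k$ be the momenta of the stau, the tau, and the axino. We abbreviate
\begin{gather}
\D_0=\ell^2,\quad \D_\tau=(\ell+p)^2,\quad \D_\phi=(\ell-P)^2-m^2,\quad \D_\lambda=(\ell-k)^2-M^2,\nonumber\\
T^\nu=(\ell\cdot\sigma)\,\sbar^\nu-\ell^\nu\,,\qquad
\langle X\rangle=\int\!\frac{d^4\ell}{i\pi^2}\,G(\ell^2)\,X\,.
\end{gather}
Chirality selects the mass term of the bino propagator. With $\chi$ and $\psi$ now denoting the external spinors, the three contributions to $\kappa$ are
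\begin{align}
\kappa_1\,\chi\psi&=-a\left\langle\frac{\chi\,T^\nu\,[(\ell+p)\cdot\sigma]\,\sbar_\nu\,\psi}{\D_0\D_\tau\D_\lambda}\right\rangle,\label{k1}\\
\kappa_2\,\chi\psi&=-a\left\langle\frac{\chi\,T^\nu\psi\;(2P-\ell)_\nu}{\D_0\D_\phi\D_\lambda}\right\rangle,\label{k2}\\
\kappa_3&=a\left\langle\frac1{\D_\phi\D_\lambda}\right\rangle.\label{k3}
\end{align}
They are independent of the gauge parameter because $T^\nu\ell_\nu=0$.

All integrals converge in four dimensions. Indeed, $G$ is an average of Pauli--Villars factors with $\Lambda_x^2=M_Q^2/[x(1-x)]$, and $\int_0^1dx\ln\Lambda_x^2=\ln M_Q^2+2$. Up to power corrections, a two-point integral with masses $m_{1,2}$ and external momentum $q$ is therefore
\be\label{bubble}
\left\langle\frac1{\D_1\D_2}\right\rangle
=1+\int_0^1\!dx\,\ln\frac{M_Q^2}{xm_1^2+(1-x)m_2^2-x(1-x)q^2}\,.
\ee

In Eq.~(\ref{k1}) we use $\sbar^\nu\sigma^\rho\sbar_\nu=-2\sbar^\rho$ and $(p\cdot\sbar)\psi=0$. The numerator becomes $-(2\D_0+\D_\tau)\chi\psi$, so that only two-point integrals remain.

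In Eq.~(\ref{k2}), Feynman parameters replace $\ell$ in the numerator by $x_1P+x_2k$. Since $\chi\,(k\cdot\sigma)=0$ and $2k\cdot P=m^2$, the numerator becomes $-x_2m^2\chi\psi$. Integrating at fixed $z=w(x_1+x_2)$, we obtain
\be
\kappa_2=-a\!\!\int\limits_{x_1+x_2\le1}\!\!\frac{x_2\,dx_1dx_2}{x_1^2+x_1x_2+x_2/w}
=-\frac aw\int_0^w\!dz\left[\frac{z}{1-z}+\frac{z^2\ln z}{(1-z)^2}\right].
\ee
With $L=\ln(M_Q/M)$ and $E(w)=\mathrm{Li}_2(w)+\ln w\,\ln(1-w)$, the results are
\begin{align}
\kappa_1&=a\Big[6L+8+2\,\frac{1-w}{w}\ln(1-w)\Big],\\
\kappa_2&=a\Big[2-\frac{2-w}{1-w}\ln w-\frac2w\,E(w)\Big],\\
\kappa_3&=a\Big[2L+2+\frac{w}{1-w}\ln w\Big].
\end{align}

Two terms without a large logarithm remain. The first is linear in $B_Q$. The two-loop scalar mass of gauge mediation~\cite{GR} corresponds to the term $-2a^2C\,|\sqrt2A/f_a+B_Q\vartheta^2|^2$ in $\ln Z$, where $Z$ multiplies $\Phi^\dagger\Phi$. Since
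\be\label{yZ}
\int\!d^4\vartheta\,(-y\,A\bar\vartheta^2)\,\Phi^\dagger\Phi\supset-y\,\phi^*\chi\psi\,,
\ee
this adds $2a\,dB_Q$ to $y$.

The second term arises when the $D$ line ends in the vacuum. An expectation value of $D$ shifts the squared stau mass by $\Delta_D=-g\langle D\rangle$. By Eq.~(\ref{Lint}), it also shifts $\lambda$ by $-d\langle D\rangle\chi/(\sqrt2M)$, which adds $d\Delta_D/M$ to $y$. Under our trace conditions, $\Delta_D$ is a finite one-loop quantity, apart from a tree-level term of order $m_Z^2$.

The complete two-loop vertex is thus
\begin{gather}
\kappa_{\rm 2\,loop}=a\Big[8L+4+h(w)+\frac{2B_Q}{M}\Big]+\frac{\Delta_D}{M^2}\,,\label{two}\\
h(w)=8+2\,\frac{1-w}{w}\ln(1-w)-2\ln w-\frac2w\,E(w)\,.\label{h}
\end{gather}
The function $h$ varies little: $h(0)=4$, $h(1/4)=3.71$, and $h(1)=8-\pi^2/3$.

We can now compare with Eq.~(3.2) of Ref.~\cite{Freitas11}. For vanishing axino and $Z$ masses, its three-point function reduces to $m^2C_0=-E(w)/1$, and its amplitude divided by $dM$ becomes
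\be\label{old}
\kappa_\old=a\Big[6L+10+2\,\frac{1-w}{w}\ln(1-w)-\frac{2-w}{1-w}\ln w-\frac2w\,E(w)\Big].
\ee
This equals $\kappa_1+\kappa_2$, including the constant. The agreement checks our treatment of the heavy loop, and it shows that $\kappa_3$ is missing from the published amplitude. The coefficient of $a\ln(M_Q^2/M^2)$ is 4 rather than 3.

The goldstino provides an independent test of this coefficient. The same three diagrams renormalize its coupling $y=m^2/F$. The logarithm in Eq.~(\ref{two}) then implies $\mu\,\partial_\mu m^2=-8aM^2$, which is the known bino term in the running of the slepton mass~\cite{MV}. Equation~(\ref{old}) would give $-6aM^2$.

\subsection{Summing the Logarithms}

Below $M_Q$, the expansion parameter is $22aL\approx0.3$, so higher orders matter. We sum them by promoting the couplings to superfields~\cite{GR,AGLR}. This method was applied to the gauge interactions of the axino in Ref.~\cite{BCI}. Related connections between the couplings of light fermions and soft masses appear in Refs.~\cite{CNT,BHM}.

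The one-loop equations of the minimal supersymmetric standard model are
\be\label{RG}
\mu\,\partial_\mu\,a^{-1}=-22\,,\qquad \mu\,\partial_\mu\ln Z=4a\,.
\ee
The bino mass and the vertex $d$ are components of the gauge kinetic function. They are included by the replacement
\be
a\to\hat a=\frac{a}{1-(M\vartheta^2+d\,A)-(M\bar\vartheta^2+d\,A^\dagger)}\,.
\ee
Equations~(\ref{RG}) continue to hold, because dimensional analysis allows no derivative of $\hat a$ in a counterterm for $\Phi^\dagger\Phi$.

The first equation shows that $M/a$ and $d/a$ are independent of the scale. In the second, the chiral and antichiral parts of $\ln Z$ can be absorbed into $\Phi$ and $\Phi^\dagger$. The anomaly of this rescaling affects the gauge coupling only at next-to-leading logarithmic order. By Eq.~(\ref{yZ}), the $A\bar\vartheta^2$ component of $\ln Z$ is $-y$. The same component of $\hat a$ is $2a\,dM$. Hence
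\be\label{yRG}
\mu\,\partial_\mu\,y=-8a\,dM\,,\qquad \mu\,\partial_\mu(dM)=44a\,dM\,,
\ee
and $y+\frac2{11}dM$ is a renormalization group invariant.

In dimensional reduction with minimal subtraction, the two-point integral is Eq.~(\ref{bubble}) with $M_Q\to\mu$ and without the leading 1. Comparison with Eq.~(\ref{two}) therefore gives the boundary value $y=a\,d\,(4M+2B_Q)$ at $\mu=M_Q$, and the contribution $a\,h(w)$ to $\kappa$ at $\mu=M$. Evolving between these scales, we obtain our main result,
\be\label{main}
\boxed{\;\kappa=\frac2{11}\,(R^2-1)+a\Big[4R^3+h(w)+2R^2\frac{B_Q}{M}\Big]+\frac{\Delta_D}{M^2}\,,\qquad R=\frac1{1-22aL}\;}
\ee
Here $a$ and $d$ are evaluated at the bino mass, and $B_Q$ at $M_Q$. Equation~(\ref{main}) contains all terms $(aL)^n$ and the complete term of order $a$. To first order in $a$, it reduces to Eq.~(\ref{two}).

The argument extends to any sfermion $i$ with negligible Yukawa couplings. For gauge factors $G$ with Casimirs $C_G(i)$ and beta-function coefficients $b_G=(11,1,-3)$, the leading logarithms sum to
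\be
y_i=\sum_G\frac{2C_G(i)}{b_G}\,d_GM_G\,(R_G^2-1)\,,\qquad R_G=\frac{a_G(M_Q)}{a_G(\mu)}\,.
\ee
This also replaces the squark--quark--axino coupling of Ref.~\cite{CRS}.

\section{COLLIDER SIGNATURES}

For illustration we take $M=1\,\TeV$, $\alpha_Y(M)=1/96$, $\alpha=1/137$, and $B_Q=\Delta_D=0$. Table~\ref{tab} uses the mass ratio $M/m=1.1$ of Refs.~\cite{Brandenburg,Steffen}, for which $h=4.10$.

\begin{table}[t]
\caption{The resummed vertex~(\ref{main}) compared with the published two-loop vertex~(\ref{old}). The event numbers refer to $10^4$ decays and the region $x_\gamma>0.8$, $\cos\theta<-0.3$, in which a gravitino gives 1.2 events. The last column is the ratio $M/m$ at which the axino and gravitino spectra coincide.\label{tab}}
\begin{ruledtabular}
\begin{tabular}{ccccccccc}
$M_Q/\GeV$ & $R$ & $\kappa_\old$ & $\kappa$ & $\Gamma/\Gamma_\old$ & $r$ & $n_\old$ & $n$ & $(M/m)_{r=1}$\\ \hline
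$10^{7}$  & 1.20 & 0.052 & 0.090 & 3.0 & 9.2 & 190 & 53  & 3.3\\
$10^{9}$  & 1.34 & 0.075 & 0.154 & 4.3 & 5.4 & 84  & 13  & 2.5\\
$10^{11}$ & 1.51 & 0.097 & 0.245 & 6.3 & 3.4 & 44  & 3.5 & 2.0\\
$10^{13}$ & 1.72 & 0.120 & 0.379 & 9.9 & 2.2 & 26  & 1.0 & 1.6\\
\end{tabular}
\end{ruledtabular}
\end{table}

\subsection{Determining the Peccei--Quinn Scale}

The two-body rate is $y^2m/(16\pi)$, or
\begin{align}
\Gamma(\stau\to\tau\axino)&=\frac{\alpha_Y^2C^2\kappa^2}{128\pi^3}\,\frac{mM^2}{f_a^2}\nonumber\\
&\simeq(4.0\,\mathrm{ms})^{-1}C^2\Big(\frac{\kappa}{0.245}\Big)^2\Big(\frac{m}{\TeV}\Big)\Big(\frac{M}{\TeV}\Big)^2\Big(\frac{10^{11}\,\GeV}{f_a}\Big)^2.
\end{align}
For $M_Q=10^{11}\,\GeV$, this corresponds to $\xi\simeq2.5$ in the formula of Ref.~\cite{Steffen}. A measured lifetime $\tau_{\tilde\tau}$ gives
\be\label{fa}
\frac{f_a}{C}=\kappa\,\alpha_YM\left(\frac{m\,\tau_{\tilde\tau}}{128\pi^3}\right)^{1/2}.
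\ee
Over the range of Table~\ref{tab}, this is 1.7--3.1 times the value obtained with $\kappa_\old$. At fixed $M_Q$, any upper limit on $f_a$ that follows from a limit on the stau lifetime rises by the same factor $\kappa/\kappa_\old$. This applies in particular to the limits from catalyzed nucleosynthesis~\cite{Freitas09,Freitas11}.

\subsection{Comparing the Photon Spectra}

Consider the decay $\stau\to\tau\gamma\chi$ with photon momentum $q$ and polarization $\varepsilon$. We define
\be
s=\frac{(q+k)^2}{m^2}\,,\quad t=\frac{(q+p)^2}{m^2}\,,\quad u=1-s-t\,,\quad x_\gamma=\frac{2E_\gamma}{m}=1-u\,.
\ee
The photon--tau opening angle satisfies $\tan^2(\theta/2)=t/(su)$. Equation~(\ref{Lint}) gives bremsstrahlung proportional to $y$ and bino exchange proportional to $d$. Up to phases, the amplitudes for the two LSP helicities are
\begin{align}
\mathcal M&=\frac{2ey}{m^2}\,\chi\psi\Big[\frac{p\cdot\varepsilon}{t}-\frac{P\cdot\varepsilon}{x_\gamma}\Big]
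+e\,\chi(q\cdot\sigma)(\varepsilon\cdot\sbar)\psi\Big[\frac{y}{m^2t}-\frac{dM}{M^2-m^2s}\Big],\nonumber\\
\mathcal M'&=\frac{e\,d}{M^2-m^2s}\;\chi^\dagger(q\cdot\sbar)(\varepsilon\cdot\sigma)[(q+k)\cdot\sbar]\,\psi\,.
\end{align}
Three helicity configurations contribute. Normalized to the two-body rate, they give
\begin{gather}
\frac1\Gamma\frac{d^2\Gamma_\gamma}{ds\,dt}=\frac{\alpha}{2\pi}\big(\A_1^2+\A_2^2+\A_3^2\big)\,,\qquad r\equiv\frac{w}{\kappa}\,,\label{spec}\\
\A_1=\sqrt{\frac st}\,\frac{u}{x_\gamma}\,,\qquad
\A_2=\sqrt{\frac st}\,\Big[\frac1{x_\gamma}-\frac{r\,t}{1-ws}\Big],\qquad
\A_3=\frac{r\,s\sqrt{wu}}{1-ws}\,.\nonumber
\end{gather}
This agrees with the massless-axino limit of Eq.~(7) of Ref.~\cite{Brandenburg}, once the quantity $3\alpha_Y\xi\log(f_a/m)/(2\pi)$ of that paper is replaced by $\kappa$.

The nature of the LSP enters only through $r$, and the gravitino has $r=1$. That the two cases differ in the relative weight of two operators was noted in Ref.~\cite{HNR}, where $\xi$ was left free. Equation~(\ref{main}) predicts this weight.

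The test proposed in Refs.~\cite{Brandenburg,Steffen} counts events with $x_\gamma>0.8$ and $\cos\theta<-0.3$. This region is $u<0.2$ and $s<S\equiv x_\gamma/(1+13u/7)$. For $10^4$ decays it contains
\be\label{count}
n(r)=10^4\,\frac{\alpha}{2\pi}\,\big(I_0-2rI_1+r^2I_2\big)
\ee
events. With $z=wS$, integration over $s$ gives
\begin{align}
I_0&=-\int_0^{0.2}\!du\,\frac{1+u^2}{x_\gamma}\Big[\frac S{x_\gamma}+\ln\Big(1-\frac S{x_\gamma}\Big)\Big],\qquad
I_1=-\int_0^{0.2}\!du\,\frac{z+\ln(1-z)}{w^2x_\gamma}\,,\nonumber\\
I_2&=\int_0^{0.2}\!du\,\Big\{\frac{x_\gamma}{w^2}\Big[\frac z{1-z}+\ln(1-z)\Big]
-\frac{1-wu}{w^3}\Big[z+\frac z{1-z}+2\ln(1-z)\Big]\Big\}.
\end{align}
For $M/m=1.1$, a five-point Simpson rule gives $(I_0,I_1,I_2)\simeq(0.284,\,0.132,\,0.080)$, after an integration by parts removes the endpoint logarithm of $I_0$.

Equation~(\ref{count}) then gives 1.2 events for the gravitino. With $\kappa_\old$ and $M_Q=10^{11}\,\GeV$, it gives 44 events for the axino. Both agree with Ref.~\cite{Steffen}, whose quoted fractions correspond to about 1 and 46 events.

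With the resummed vertex, the axino yields only 3.5 events. The reduction exceeds the increase of the total rate because the two terms in $\A_2$ interfere destructively. At the photon endpoint $u=0$, the other two amplitudes vanish, and the whole spectrum has a zero at $2E_\tau/m=(1-w)/(r-w)$ for $r>1$. Thus, for $M_Q\gtrsim10^{11}\,\GeV$ in Table~\ref{tab}, the counting test cannot identify the LSP with $10^4$ decays. It remains useful for $M_Q\lesssim10^9\,\GeV$.

\subsection{Limits on Distinguishing Axinos from Gravitinos}

One may ask whether a better analysis can restore the distinction. None can if $r=1$, that is, if
\be\label{blind}
M/m=\kappa^{-1/2}\,.
\ee
The axino couplings~(\ref{Lint}) then equal those of a gravitino with $F=M/d$. At leading order, the lifetime, the spectrum, and all polarization observables coincide. For $M_Q=10^{11}\,\GeV$, this happens at $M\simeq2.0\,m$. An axino with $f_a=10^{11}\,\GeV$ and $|e_Q|=1/3$ then imitates a gravitino of 30~MeV.

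Away from this point, we can bound the required number of decays. We choose the gravitino mass so that the lifetimes agree. Let $\rho_{\tilde a}$ and $\rho_{\tilde G}$ be the probability distributions of a single two-body or radiative decay, and let $H^2=\int(\sqrt{\rho_{\tilde a}}-\sqrt{\rho_{\tilde G}})^2$. Events without a resolved photon contribute to $H^2$ only at order $\alpha^2$. For the other events, the triangle inequality gives
\be
H^2\le\frac{\alpha}{2\pi}\int\!ds\,dt\sum_j\big[\A_j(r)-\A_j(1)\big]^2=\frac{\alpha}{2\pi}\,(r-1)^2\,I(w)\,.
\ee
With $v=1-w$, the integral is
\be
I(w)=\int_0^1\!ds\,\frac{s(1-s)^2(1+ws)}{2(1-ws)^2}
=\frac{5+30v-33v^2-2v^3+6v(4+3v)\ln v}{12\,w^4}\,.
\ee
It increases from $1/24$ at $w=0$ to $5/12$ at $w=1$.

For $N$ independent decays, the overlap $\int\!\sqrt{\rho_{\tilde a}\rho_{\tilde G}}$ becomes $\beta=(1-H^2/2)^N$. By the Cauchy--Schwarz inequality, the total variation distance between the two hypotheses is at most $\sqrt{1-\beta^2}$. A test with both error probabilities at most $\epsilon$ needs a distance of at least $1-2\epsilon$. This standard argument gives $\beta^2\le4\epsilon(1-\epsilon)$. To leading order in $\alpha$, it follows that
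\be\label{bound}
N\ \ge\ \frac{2\pi}{\alpha}\,\frac{\ln\{1/[4\epsilon(1-\epsilon)]\}}{(r-1)^2\,I(w)}\ \simeq\ \frac{4.5\times10^3}{(r-1)^2\,I(w)}\,.
\ee
The last form is for $\epsilon=1.35\times10^{-3}$, the one-sided $3\sigma$ probability. The bound holds for any choice of cuts, for an ideal detector, and even if the helicities are measured.

For $M_Q=10^{11}\,\GeV$, it requires more than $10^4$ decays whenever $M/m\ge1.2$. For $1.8\le M/m\le2.3$, it requires more than $10^6$.

\subsection{Accuracy}

We have not calculated the next-to-leading logarithms, which carry one more gauge or Yukawa loop factor than the terms $(aL)^n$. One such term indicates their size. The two-loop running of $a^{-1}$ contains $-\frac{176}{3}a_3$, where $a_3=\alpha_s/4\pi$~\cite{MV}. Its $A\bar\vartheta^2$ component adds
\be
\tfrac{352}{9}\,a^2\big[(d_3M_3)(\mu)-(d_3M_3)(M_Q)\big]\,,\qquad d_3=\sqrt2\,a_3/f_a\,,
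\ee
to $\mu\,\partial_\mu y$. For a gluino mass $M_3=5M$, $C=2/3$, and $M_Q=10^{11}\,\GeV$, this lowers $\kappa$ by about 4\%. We therefore expect corrections of order 10\% in $\kappa$ for such spectra, although this is an estimate and not a bound. A 10\% shift would move the ratio~(\ref{blind}) by 5\% and would leave the 3.5 events of Table~\ref{tab} between 2.6 and 4.8.

Large stau or neutralino mixing, a heavy axino, or a violation of the trace conditions would require additional terms. The bound~(\ref{bound}) concerns the photon channel and does not include $Z$ emission.

\section{CONCLUSIONS}

Supersymmetry requires a $D$-term contribution to the stau--tau--axino vertex that is absent from the published two-loop amplitude. Including it and summing the leading logarithms gives the closed expression~(\ref{main}). For $M_Q=10^7$--$10^{13}\,\GeV$, the stau lifetime is 3--10 times shorter than previously calculated, and a measured lifetime implies a correspondingly larger Peccei--Quinn scale. The radiative decay of the stau also resembles the gravitino case much more closely. Equations~(\ref{blind}) and~(\ref{bound}) give the mass ratio at which it cannot identify the LSP and the minimum number of decays needed elsewhere.

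\end{document}
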